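# Operads with homological stability: a recognition principle, a converse, and odd-dimensional examples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basterra, Bobkova, Ponto, Tillmann and Yeakel proved that algebras over an operad with homological stability group complete to infinite loop spaces. We remove their grading and $A_\infty$ hypotheses, allow any homology theory, and prove a converse. We show that the grouplike algebras are exactly the connective spectra under one fixed spectrum. We also settle two problems left open in their paper. Their infinite loop structure on stable moduli spaces of even-dimensional manifolds is the Madsen–Tillmann one. And manifolds of every odd dimension $\ge7$ also give operads with homological stability. In particular $B\mathrm{Diff}_\partial(\#^\infty (S^n\times S^{n+1})\setminus \mathring D^{2n+1})^+$ is an infinite loop space for $n\ge3$.

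## 1. Introduction

An *operad* is a one-coloured ∞-operad $O$ with a chosen $e\in O(0)$, for example a topological operad. Algebras are taken in the ∞-category $\mathcal S$ of spaces. The map $D\colon O(n)\to O(0)$ inserts $e$ in every input. Homology is unreduced, and integral unless stated otherwise.

### Known results

Tillmann [T2] proved that algebras over the surface operad group complete to infinite loop spaces. The main theorem of [BBPTY] extends this to every *operad with homological stability* (OHS). This means:

1. $O$ is graded by a finitely generated commutative monoid.
2. The maps $D$ become homology isomorphisms after stabilising by a "propagator" $s\in O(1)$.
3. $O$ receives a map from an $A_\infty$-operad, whose multiplication $\mu$ is homotopy commutative in $O$.

As in [BBPTY, §4], the propagator is $s=\mu(s_0,1)$ for some $s_0\in O(0)$.

Krannich and Kupers [KK, §6] restated the theorem for ∞-operads. Bianchi, Kranhold and Reinhold [BKR] treated coloured operads and computed the group completions of relatively free algebras. Both works keep the $A_\infty$ hypothesis.

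Two problems are left open in [BBPTY].

* For the $2k$-dimensional manifold operad, does the resulting infinite loop structure agree with that of $\Omega^\infty_0MT\theta$? See [BBPTY, §7.2]. Wahl [W] proved this for oriented surfaces.
* Can odd-dimensional manifolds be treated? Perlmutter [P] proved homological stability in the genus for $\#^g(S^p\times S^q)$ with $p<q<2p-2$. But condition 2 needs stability for gluing in a disc, which was unavailable [BBPTY, §1].

Hebestreit and Perlmutter [HP] showed by other methods that the monoid of *all* $(n-1)$-connected, $n$-parallelisable $(2n+1)$-manifolds group completes to an infinite loop space, for $n\ge4$ and $n\neq7$. This does not cover stabilisation by $S^n\times S^{n+1}$ alone; see [ER, §1.3].

### New results

Let $C$ be the symmetric monoidal envelope of $O$, and let $S\subset\pi_0O(1)$ be a commutative submonoid. Invert $e$ and $S$ in $C$ symmetric monoidally. The endomorphisms of the unit then form an $E_\infty$-space $A$. Every $E_\infty$-space under $A$ is an $O$-algebra on which $S$ acts invertibly. This forgetful functor has a left adjoint $\mathbf E$; see §2.

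**Theorem A.** *For any operad $O$, any such $S$, and any spectrum $R$, the following are equivalent.*

* *(i) $D\colon R_*(O(n))[S^{-1}]\to R_*(O(0))[S^{-1}]$ is an isomorphism for all $n$.*
* *(ii) The unit induces an isomorphism $R_*(X)[S^{-1}]\cong R_*(\mathbf EX)$ for every $O$-algebra $X$.*

So condition 2 alone implies that the telescope of $s$ on any algebra is homology equivalent to an $E_\infty$-space. No grading, multiplication or group completion is needed.

To speak of group completion, suppose that $\mu\in O(2)$ is associative, commutative and unital with unit $e$ *in the operad of sets $\pi_0O$*. No higher coherence is assumed. Put $S=\{\mu(m,1):m\in\pi_0O(0)\}$. Call $O$ *stable* if (i) holds for this $S$ and $R=H\mathbb Z$. Every OHS is stable, since $s\in S$ and a localisation of an isomorphism is an isomorphism.

A *group completion* of an algebra $X$ is an H-map to a grouplike H-space $Z$ inducing $H_*(X)[\pi_0X^{-1}]\cong H_*(Z)$. Let $K$ be the connective spectrum associated with the grouplike $E_\infty$-space $\Omega|C|$. For any $(O,\mu)$, stable or not, we construct an adjunction
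$$\mathbf K:\ \mathrm{Alg}_O\ \rightleftarrows\ (\mathrm{Sp}_{\ge0})_{K/}\ :\Omega^\infty .$$

**Theorem B.** *The operad $O$ is stable if and only if $X\to\Omega^\infty\mathbf KX$ is a group completion for every $O$-algebra $X$. In that case:*

* *(a) $\Omega^\infty$ is an equivalence from $(\mathrm{Sp}_{\ge0})_{K/}$ to the ∞-category of grouplike $O$-algebras.*
* *(b) If $\mathbf K'\colon\mathrm{Alg}_O\to\mathrm{Sp}_{\ge0}$ satisfies $\Omega^\infty\mathbf K'\simeq\Omega^\infty\mathbf K$ as functors to spaces, then $\mathbf K'\simeq\mathbf K$ as functors to spectra.*
* *(c) If $O$ is an OHS, then $\Omega^\infty\mathbf KX\simeq\Omega BX$, and $\mathbf KX$ is the spectrum constructed in [BBPTY].*

**Theorem C.** *Let $k\ge1$, and let $\mathcal W^{2k}$ be the OHS of $2k$-dimensional $\theta$-manifolds from [BBPTY, §7.2]. The equivalence $\Omega_0B\mathcal W^{2k}(0)\simeq\Omega_0^\infty MT\theta$ is an equivalence of infinite loop spaces.*

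Write $W_g=\#^g(S^p\times S^q)\setminus\mathring D^{p+q}$. Let $O^{p,q}$ be the operad of these manifolds with further discs removed, defined in §5.1.

**Theorem D.** *If $3\le p<q\le2p-2$, then $O^{p,q}$ is stable. Consequently $\mathbb Z\times(\operatorname{hocolim}_gB\mathrm{Diff}_\partial(W_g))^+$ is an infinite loop space.*

*More generally, take any class of closed connected oriented $(p+q)$-manifolds $M$ that contains $S^{p+q}$ and $S^p\times S^q$ and is closed under connected sum. Then the group completion of $\coprod_MB\mathrm{Diff}_\partial(M\setminus\mathring D^{p+q})$ is an infinite loop space.*

The case $(p,q)=(n,n+1)$ covers every odd dimension $\ge7$. It also gives the infinite loop space statement of [HP] in the cases $n=3,7$ excluded there. We do not treat dimensions 3 and 5, and we do not compute $K$ for $O^{p,q}$.

Looping the classifying space of a symmetric monoidal category is Tillmann's idea in [T1]. Theorem B(b) is in the spirit of May–Thomason [MT]. Resolving by handles at infinite genus and inducting on homological degree follows Galatius and Randal-Williams [GRW]. Above the middle dimension we use a parametrised form of Norman's trick [No].

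## 2. Proof of Theorem A

The envelope $C$ has objects $n\ge0$, unit $0$, and mapping spaces
$$C(n,m)=\coprod_{f\colon\underline n\to\underline m}\ \prod_{i=1}^mO(|f^{-1}(i)|).$$
An $O$-algebra $X$ is the same as a symmetric monoidal functor $X^\otimes\colon C\to\mathcal S$, $n\mapsto X^n$ [HA, §2.2.4].

Let $\Lambda_0$ consist of the morphisms $\mathrm{id}\otimes e\otimes\mathrm{id}$. Let $\Lambda$ consist of these and the morphisms $\mathrm{id}\otimes s\otimes\mathrm{id}$ with $s\in S$. The localisations $P_0=C[\Lambda_0^{-1}]$ and $P=C[\Lambda^{-1}]$ are symmetric monoidal [HA, 4.1.7.4]. Let $A_0$ and $A$ be the $E_\infty$-spaces of endomorphisms of their units.

In either localisation, $e^{\otimes n}$ identifies the object $n$ with the unit. So each morphism $f$ of $C$ has a class $[f]$ in $\pi_0A_0$, and hence in $\pi_0A$. These classes satisfy
$$[f\circ g]=[f][g],\qquad [f\otimes g]=[f][g],\qquad [e]=1 .$$

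Regard $P$ as a one-coloured operad with $P(n)\simeq A$. Its algebras are the lax symmetric monoidal functors $P\to\mathcal S$. These are the commutative algebras for Day convolution in $\mathrm{Fun}(P,\mathcal S)\simeq\mathrm{Mod}_A(\mathcal S)$, that is, the $E_\infty$-spaces under $A$ [HA, §2.2.6 and 3.4.1.7]. An operation $a\in P(n)$ acts by $(x_i)\mapsto a\,x_1\cdots x_n$.

Let $\mathbf E$ be left adjoint to restriction along $O\to P$, and let $\gamma\colon C\to P$ be the localisation functor. By the colimit formula for operadic left Kan extension [HA, §3.1.3], the unit $X\to\mathbf EX$ is the value at $1$ of
$$X^\otimes\to\gamma^*\gamma_!X^\otimes ,$$
where $\gamma_!$ is ordinary left Kan extension.

For any functor $Y\colon C\to\mathcal S$, put $h_*(Y)=R_*(Y(1))[S^{-1}]$. Thus $h_*(C(n,-))=R_*(O(n))[S^{-1}]$.

**Lemma 1.** *Let $\lambda\colon C\to C[\Lambda'^{-1}]$ be any localisation. Suppose that $h_*$ inverts $w^*\colon C(m,-)\to C(n,-)$ for every $w\colon n\to m$ in $\Lambda'$. Then $h_*$ inverts $Y\to\lambda^*\lambda_!Y$ for every $Y$.*

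*Proof.* Localisation of modules is exact and commutes with sums. So the functors $Z\colon C\to\mathrm{Sp}$ with $\pi_*Z(1)[S^{-1}]=0$ form a stable subcategory closed under colimits. A map $f$ is an $h_*$-isomorphism exactly when the cofibre of $R\otimes\Sigma^\infty_+f$ lies in this subcategory. Hence the $h_*$-isomorphisms form a strongly saturated class.

The functor $\lambda^*\lambda_!$ is the reflection onto the functors that invert $\Lambda'$. By Yoneda, these are the objects local for the maps $w^*$. So its unit lies in the strongly saturated class generated by the $w^*$ [HTT, 5.5.4.15]. ∎

**(i) implies (ii).** The map $D$ is precomposition with $e^{\otimes n}$. By (i) and two-out-of-three, Lemma 1 applies to $\Lambda_0$. Taking $Y=C(n,-)$ gives
$$h_*(C(n,-))\cong R_*(P_0(n,1))[S^{-1}]\cong R_*(A_0)[S^{-1}].$$
Here $s\in S$ acts on $A_0$ by left multiplication with $[s]$. Precomposition with $f$ corresponds to right multiplication with $[f]$. Since $A_0$ is homotopy commutative, precomposition with $\mathrm{id}\otimes s\otimes\mathrm{id}$ is an $h_*$-isomorphism. Thus Lemma 1 applies to $\Lambda$ as well. Taking $Y=X^\otimes$ gives (ii).

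**(ii) implies (i).** The left adjoint $\mathbf E$ preserves free algebras. For the free algebra on $T=\{1,\dots,n\}$, the unit is
$$\coprod_mO(m)\times_{h\Sigma_m}T^m\to\coprod_mP(m)\times_{h\Sigma_m}T^m .$$
It is a disjoint union of $S$-equivariant maps, indexed by how often each generator occurs. The summand where each occurs once is $O(n)\to P(n)$. So $R_*(O(n))[S^{-1}]\cong R_*(P(n))$ for all $n$, compatibly with $D$. For $P$, the map $D$ is an equivalence. ∎

*Remark.* The same proof works for coloured operads with a chosen nullary operation in each colour. Fix an output colour $c$, take $S\subset\pi_0O(c;c)$, and evaluate at $c$ instead of $1$.

## 3. Proof of Theorem B

For $m\in O(0)$ we have $[m]=[\mu(m,e)]=[\mu(m,1)]$, which is invertible in $\pi_0A$. For any operation $o$ we have $[o]=[Do]$. Every morphism of $C$ is, up to a permutation, a tensor product of operations. So $\gamma$ inverts all morphisms. Hence $P=|C|$ and $A=\Omega^\infty K$.

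Define $\mathbf KX$ to be the connective spectrum associated with $\mathbf EX$. It lies under $K$, and composing adjunctions gives $\mathbf K\dashv\Omega^\infty$. Since $[\mu]=1$, the unit is an H-map.

**Stability implies group completion.** By Theorem A, $H_*(\mathbf EX)$ is the localisation of the ring $H_*(X)$ at the image of $\pi_0O(0)$. In particular $\pi_0\mathbf EX$ is a localisation of $\pi_0X$. The group completion theorem [MS] for $\mathbf EX$ now gives
$$H_*(\Omega^\infty\mathbf KX)\cong H_*(\mathbf EX)[\pi_0\mathbf EX^{-1}]\cong H_*(X)[\pi_0X^{-1}].$$

**The converse.** Let $F_O(T)$ be the free algebra on a connected pointed space $T$, with base point identified to $e$. The map $\pi_0O(0)\to\pi_0F_O(T)$ is onto, and $\mathbf EF_O(T)=F_P(T)$ is grouplike. So the hypothesis says
$$H_*(F_P(T),F_O(T))[S^{-1}]=0. \tag{$*$}$$
Filter by arity, as in [BBPTY, §5]. The $m$th quotient of $F_O(T)$ is $O(m)_+\wedge_{h\Sigma_m}T^{\wedge m}$, and similarly for $P$.

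Suppose that $J_*(n)=H_*(P(n),O(n))[S^{-1}]$ is nonzero for some $n$. Take the least such $n$, and choose $i$ with $J_i(n)\ne0$. Let $T$ be a wedge of $n$ spheres of dimension $N>i+1$. Consider the localised relative homology of the $m$th quotients.

* For $m<n$ it vanishes, by the homotopy orbit spectral sequence.
* For $m=n$ it contains $J_i(n)$ in degree $nN+i$, because $(\Sigma_n)_+\wedge S^{nN}$ is an equivariant wedge summand of $T^{\wedge n}$.
* For $m>n$ it vanishes below degree $(n+1)N$, which exceeds $nN+i+1$.

This contradicts $(*)$. So all $J_*(n)$ vanish, and $O$ is stable.

**Part (a).** If $X$ is grouplike, the unit is a homology isomorphism between spaces with simple components. It is therefore an equivalence. The right adjoint is conservative and lands in grouplike algebras. By the triangle identity, the counit is an equivalence too.

**Part (b).** By (a), $\Omega^\infty\mathbf K$ inverts the unit maps, and hence so does $\mathbf K'$. Thus $\mathbf K'\simeq\Phi\circ\mathbf K$ for a functor $\Phi\colon(\mathrm{Sp}_{\ge0})_{K/}\to\mathrm{Sp}_{\ge0}$ with $\Omega^\infty\Phi\simeq\Omega^\infty$. In particular $\Phi$ preserves finite products.

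For $V$ under $K$, let $V_0$ be the same spectrum with the zero map from $K$. A product-preserving functor from an additive ∞-category to spaces lifts uniquely to connective spectra [GGN, §2]. So $\Phi(V_0)\simeq V$ naturally. Addition $V\times V_0\to V$ is a natural map under $K$. It gives a natural map
$$\Phi(V_0)\to\Phi(V)\times\Phi(V_0)\to\Phi(V).$$
On underlying spaces this is a translation of $\Omega^\infty V$, hence an equivalence.

**Part (c).** For an OHS the unit is an $A_\infty$-map. By [MS], the induced map $\Omega BX\to\Omega B\Omega^\infty\mathbf KX\simeq\Omega^\infty\mathbf KX$ is a homology isomorphism, hence an equivalence.

The spectrum in [BBPTY, §6] is the bar construction $B(\Sigma^\infty,\mathbb O,Y)$ for $Y=O(0)\times X$, formed after replacing $O$ by its product with an $E_\infty$-operad. As a functor of $Y$, this is the derived left adjoint of restriction along $O\to E_\infty$. That restriction is $V\mapsto\Omega^\infty V_0$. So the bar construction is $\mathrm{cofib}(K\to\mathbf KY)$.

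A product of group completions is a group completion, by the Künneth theorem over fields. So $\mathbf K$ preserves finite products. Also $\mathbf K(O(0))=K$, because $O(0)$ is the initial algebra. The spectrum of [BBPTY] is therefore the cofibre of a map $K\to K\times\mathbf KX$ whose first component is the identity. The inclusion of the second factor identifies it with $\mathbf KX$. ∎

## 4. Proof of Theorem C

Let $\mathrm{Cob}_\theta$ be the symmetric monoidal ∞-category of $2k$-dimensional $\theta$-bordisms. The operations of $O=\mathcal W^{2k}$ are components of the spaces of $\theta$-bordisms $\sqcup_nS^{2k-1}\rightsquigarrow S^{2k-1}$. Composition is gluing, and $e$ is the disc. So $O$ is a suboperad of an endomorphism operad in $\mathrm{Cob}_\theta$.

We use two known results.

* The equivalence $\Omega|\mathrm{Cob}_\theta|\simeq\Omega^\infty MT\theta$ of [GMTW] is one of infinite loop spaces, for the structure given by disjoint union [Ng, SP].
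* The Madsen–Tillmann map, which sends a nullbordism $M$ to the loop $e^{-1}M$, is a homology equivalence $\operatorname{hocolim}_gO_g(0)\to\Omega_0^\infty MT\theta$ [MW, GRW]. It induces the equivalence in the statement.

By the universal property of the envelope, there is a symmetric monoidal functor $C\to\mathrm{Cob}_\theta$. It induces an infinite loop map $\alpha\colon\Omega^\infty K=\Omega|C|\to\Omega^\infty MT\theta$.

The unit $O(0)=C(0,1)\to\Omega|C|$ also sends $M$ to $e^{-1}M$. So its composite with $\alpha$ is the Madsen–Tillmann map. By Theorem B, the unit induces $\operatorname{colim}_gH_*(O_g(0))\cong H_*(\Omega_0^\infty K)$. Hence $\alpha$ is a homology isomorphism on identity components, and so an equivalence there. By Theorem B(c), $\Omega^\infty K$ is $\Omega BO(0)$ with the infinite loop structure of [BBPTY]. ∎

## 5. Proof of Theorem D

Fix $3\le p<q\le2p-2$ and put $d=p+q$. Corners are smoothed without comment.

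### 5.1 The operad

Let $\theta\colon B_\theta\to BO(d)$ be the $p$-connected cover, with homotopy fibre $F_\theta$. Since $\pi_iF_\theta=0$ for $i\ge p$, we have:

> **(†)** The space of extensions of a $\theta$-structure over a handle of index $\ge p$ is empty or contractible.

Give $S^{d-1}$ the $\theta$-structure bounding the standard disc $e$. Let $O_g(n)$ be the space of $\theta$-bordisms $\sqcup_nS^{d-1}\rightsquigarrow S^{d-1}$ that become diffeomorphic to $W_g$, relative to the boundary, when the incoming spheres are filled with discs. These spaces form a suboperad $O=O^{p,q}$ of the endomorphism operad of $S^{d-1}$ in $\mathrm{Cob}_\theta$. Genus is additive under composition.

The manifold $W_g$ is parallelisable and is built from its boundary by handles of index $\ge p$. A $\theta$-structure on $S^{d-1}$ is determined up to homotopy by its orientation. So (†) gives $O_g(0)\simeq BG_g$, where $G_g=\mathrm{Diff}_\partial(W_g)$.

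By isotopy extension, the homotopy fibre of $D\colon O_g(n)\to O_g(0)$ is the space of embeddings $\sqcup_nD^d\to W_g$ equipped with a homotopy of $\theta$-structures. This space fibres over the configuration space of $W_g$ with fibre $(\Omega B_\theta)^n$, so it is connected. Thus $\pi_0O(n)=\mathbb N$, and the genus zero operation $\mu\in O(2)$ has the properties required in Theorem B. The little $d$-discs operad maps to $O$, so conditions 1 and 3 hold too.

It remains to show that
$$D\colon\operatorname{colim}_gH_*(O_g(n))\to\operatorname{colim}_gH_*(BG_g)\quad\text{is an isomorphism.}\tag{1}$$

### 5.2 Pieces

Let $W=\bigcup_gW_g$ be a half-space with infinitely many summands $S^p\times S^q$, where $W_g$ is the part over a half-ball containing the first $g$ summands. Let $G=\bigcup_gG_g$. Fix a small half-ball $N_0\subset W_0$, with flat face $\partial_0\subset\partial W$. All embeddings and $\theta$-structures below are standard near $\partial_0$.

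Let $N$ be obtained from $N_0$ by attaching handles away from $\partial_0$, and let $\ell_N$ be a $\theta$-structure on it. A map $N\to W$ is *admissible* if it is injective on $H_p$ and $H_q$ with all field coefficients. Let $\mathrm{Emb}^\theta(N)$ be the space of triples $(f,\ell,\omega)$, where:

* $f\colon N\to W$ is an admissible embedding meeting $\partial W$ only in $\partial_0$;
* $\ell$ is a $\theta$-structure on $W$;
* $\omega$ is a path from $f^*\ell$ to $\ell_N$.

By (†), $\ell$ is a contractible choice. So is $\omega$ if all handles of $N$ have index $\ge p$. Put
$$\mathcal H_*(N)=H_*\big(BG,\ \mathrm{Emb}^\theta(N)_{hG}\big).$$
The space of collars is contractible, so $\mathcal H_*(N_0)=0$.

For $j\in\{0,1,\dots,p,q\}$, a *$j$-piece* is a manifold
$$N\cong N_0\natural(S^j\times D^{d-j})^{\natural r},\qquad r\ge0,$$
with any $\theta$-structure. A $0$-piece is the disjoint union of $N_0$ and $r$ discs. By §5.1, (1) is a case of the following.

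**Proposition 2.** *$\mathcal H_*(N)=0$ for every piece $N$.*

**Lemma 3.** *If $N$ is a $p$-piece or a $q$-piece, then $\mathcal H_*(N\natural W_r)\cong\mathcal H_*(N)$.*

*Proof.* By (†) we may ignore $\theta$-structures. Up to homotopy equivalence, an embedding of $N\natural W_r$ is a pair of disjoint embeddings of $N$ and $T=W_r$, attached to $\partial W$ along disjoint discs.

The group $G$ acts transitively on the embeddings of $T$. Indeed, an embedding into $W_g$ gives a decomposition $W_g\cong T\natural M$ relative to the boundary. Then
$$W_{g+r}\cong T\natural M\natural W_r\cong T\natural(W_r\natural M)\cong T\natural W_g$$
relative to the boundary, and this carries the given copy of $T$ to the standard one.

Let $W'\cong W$ be the complement of the standard copy, and let $G'\cong G$ be its diffeomorphism group. An embedding of $N\natural T$ that is standard on $T$ is admissible exactly when $N\to W'$ is. So isotopy extension identifies $\mathrm{Emb}^\theta(N\natural T)_{hG}$ with the $G'$-homotopy orbits of the admissible embeddings $N\to W'$.

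Finally, $BG'\to BG$ is induced by $W_r\natural-$. It is a homology isomorphism, because boundary connected sum is homotopy commutative and $BG$ is the telescope of $-\natural W_1$. ∎

### 5.3 The resolution

Let $N$ be a $j$-piece with $r$ summands. Put
$$k=j+1\ \text{ if } j<p,\qquad k=q\ \text{ if } j=p,\qquad k=p\ \text{ if } j=q .$$
In every case the boundary of a summand $S^j\times D^{d-j}$ is $S^{k-1}\times S^{d-k}$.

Choose disjoint discs $D_t$, for $t\in\mathbb N$, with centres $x_t$ in a chart of $S^{d-k}$. We form the boundary sums outside this chart. Let $h_t$ consist of $r$ handles of index $k$, one attached along $S^{k-1}\times D_t$ in each summand. We call $t$ the *slot*. For a finite set $I\subset\mathbb N$, put $N_I=N\cup\bigcup_{t\in I}h_t$.

If $j<p$, the first $h_t$ cancels the $j$-handles. Otherwise it turns each summand into $W_1$. The remaining handles are parallel to the first ones, so after sliding they are trivially attached. Thus, for $|I|=m+1$,
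$$N_I\cong\begin{cases}N_0\natural(S^k\times D^{d-k})^{\natural rm}&\text{if } j<p,\\ N_0\natural(S^k\times D^{d-k})^{\natural rm}\natural W_r&\text{if } j\in\{p,q\}.\end{cases}\tag{2}$$

We can extend $\ell_N$ over each $h_t$, as follows.

* For $j\ge p$, the manifold $N\cup h_t$ is parallelisable, and $\ell_N$ is unique up to homotopy by (†).
* For $j<p$, each summand gives an obstruction in $\pi_jF_\theta$, independent of $t$. Both maps $\pi_jO(d-j)\to\pi_jO(d)\to\pi_jF_\theta$ are onto, where $O(-)$ here denotes the orthogonal group. So the obstruction vanishes after twisting the parametrisation of the summand.

Fix such extensions. For $I'\subset I$, including $I'=\emptyset$, the inclusion $N_{I'}\subset N_I$ is split injective on $H_p$ and $H_q$. So restriction defines an augmented semi-simplicial $G$-space.

**Proposition 4.** *The augmentation $\big\|[m]\mapsto\coprod_{|I|=m+1}\mathrm{Emb}^\theta(N_I)\big\|\to\mathrm{Emb}^\theta(N)$ is a weak equivalence.*

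*Proof of Proposition 2, assuming Proposition 4.* The full simplex on $\mathbb N$ is contractible. Taking homotopy orbits and comparing with $BG$ therefore gives a spectral sequence
$$E^1_{m,i}=\bigoplus_{|I|=m+1}\mathcal H_i(N_I)\ \Longrightarrow\ \mathcal H_{m+i}(N).$$
By (2) and Lemma 3, the column $m=0$ vanishes, and each $\mathcal H_i(N_I)$ is $\mathcal H_i$ of a $k$-piece.

Suppose that $\mathcal H_i$ vanishes on all pieces for $i<n$. Then $E^1_{m,n-m}=0$ for all $m$, so $\mathcal H_n(N)=0$. The supposition is vacuous for $n=0$, so induction on $n$ finishes the proof. ∎

### 5.4 A contractibility criterion

We now prove Proposition 4. Fix $(f,\ell,\omega)\in\mathrm{Emb}^\theta(N)$. Let $Y$ be the closure of $W\setminus f(N)$, and choose a collar of $\partial Y$.

A *vertex* with slot $t$ is an extension of the embedding $f$ and the path $\omega$ to $N\cup h_t$, with handles cylindrical near $\partial Y$. It has $r$ *cores*, which are framed $k$-discs in $Y$. Let $V_t$ be the space of vertices with slot $t$.

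A *simplex* is a finite set of vertices with distinct slots and pairwise disjoint cores, such that the resulting map $N_I\to W$ is admissible. The simplices with slot set $I$ form an open subset $Z_I\subset\prod_{t\in I}V_t$.

The restriction $\mathrm{Emb}^\theta(N_I)\to\mathrm{Emb}^\theta(N)$ is a Serre fibration. Shrinking handles towards their cores and attaching regions shows that its fibre is weakly equivalent to $Z_I$, naturally in $I$. Put $Z_m=\coprod_{|I|=m+1}Z_I$. It suffices to show that $\|Z_\bullet\|$ is weakly contractible.

**Lemma 5.** *Suppose that for every finite family of simplices we can find a vertex $a'$ for each vertex $a$ of the family, and one more vertex $b$, such that:*

* *the new vertices have distinct slots, not used in the family;*
* *for each $\sigma$ in the family, both $\sigma\cup\sigma'$ and $\sigma'\cup\{b\}$ are simplices, where $\sigma'=\{a':a\in\sigma\}$.*

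*Then $\|Z_\bullet\|$ is weakly contractible.*

*Proof.* We use two facts about sheaves of spaces on the site of smooth manifolds [ADH]. First, equivalences are detected on the stalks at $0\in\mathbb R^n$, for $n\ge0$. Second, the functor $\Pi(\mathcal F)=|\mathcal F(\mathbb A^\bullet)|$ preserves colimits, where $\mathbb A^n=\{x\in\mathbb R^{n+1}:\sum x_i=1\}$. For a space $Z$, the functor $\Pi$ sends the sheaf of sets $C^0(-,Z)$ to the weak homotopy type of $Z$.

It thus suffices to show that each stalk of $\operatorname{colim}_mC^0(-,Z_m)$ is contractible. Since the $Z_I$ are open, this stalk is the following simplicial complex. Its vertices are germs of continuous families of vertices. Germs with distinct slots span a simplex exactly when their values at $0$ do.

Given a finite subcomplex, apply the hypothesis to its values at $0$. Send a germ with value $a$ to the constant germ $a'$. This simplicial map is contiguous to the inclusion, and its image lies in the star of the constant germ $b$. So the inclusion is nullhomotopic. ∎

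### 5.5 Vertices exist

For $k\ge p$, any $r$ disjoint framed $k$-discs in $Y$ with the prescribed framed boundaries thicken to a vertex, because $\omega$ extends by (†).

**Lemma 6.** *Every $V_t$ is nonempty.*

*Proof.* Up to homotopy, $W$ is obtained from $Y$ by attaching $r$ cells of dimension $d-j\ge3$.

*Case $j<p$.* Here $Y$ is $(p-1)$-connected and $k\le p$. So the attaching maps extend to a continuous map $h_t\to Y$. Since $\pi_kB_\theta=0$, the homotopy of maps to $B_\theta$ underlying $\omega$ extends over $h_t$. Lifting this homotopy gives a bundle map $Th_t\to TY$, extending the derivative of $f$, together with an extension of $\omega$.

By the Smale–Hirsch theorem we can deform this, relative to the attaching regions, to an immersion. Since $2k<d$, the cores are generically embedded and disjoint. Shrinking the handles gives a vertex.

*Case $j=q$.* Here $Y$ is $(p-2)$-connected, and
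$$\pi_{p-1}Y=\operatorname{coker}\big(H_p(W)\to H_p(W,Y)=\mathbb Z^r\big).$$
This map records intersection numbers with the $q$-spheres of $f(N)$. It is onto, by admissibility and Poincaré duality. So the attaching spheres bound $p$-discs in $Y$, which are generically embedded and disjoint.

Each such disc, together with the fibre $\{x_t\}\times D^p$ in $f(N)$, forms a $p$-sphere in the parallelisable manifold $W$. Its normal bundle is stably trivial of rank $q>p$, hence trivial. So the prescribed framing extends over the disc.

*Case $j=p$.* Choose $g>r$ with $f(N)\subset W_g$. By admissibility, the $p$-spheres $v_1,\dots,v_r$ of $f(N)$ form part of a basis of $H_p(W_g)$.

Every element of $SL_g(\mathbb Z)$ is realised on $H_p$ by a diffeomorphism of $W_g$. To see this, slide handles in $(S^p\times D^{q+1})^{\natural g}$, restrict to the boundary, and isotope the result to fix a disc. Applying a suitable such diffeomorphism to the standard $q$-spheres gives disjoint framed $q$-spheres $w_1,\dots,w_r$ with $w_i\cdot v_l=\delta_{il}$.

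Since $p,q\ge3$ and $W$ is simply connected, the Whitney trick makes these intersection numbers geometric. After a further isotopy, $w_i$ meets $f(N)$ exactly in the fibre $\{x_t\}\times D^q$ of the $i$th summand. The discs $w_i\cap Y$ are the required framed cores. ∎

### 5.6 Verifying the criterion

Suppose that $k\in\{p,q\}$. A *dual sphere* of a core is a framed embedded $(d-k)$-sphere in the interior of $Y$ that meets this core transversely in one point.

Given finitely many vertices, we can supply any of their cores with a dual sphere by *tubing*. Choose a summand $S^p\times S^q$ of $W$ beyond everything used so far. Take the framed connected sum of the core with the standard $k$-sphere of this summand, along an arc missing all other cores and dual spheres. Such an arc exists, because $Y$ is connected and these submanifolds have codimension $\ge3$. The standard $(d-k)$-sphere of the summand is then a dual sphere, disjoint from all other cores and dual spheres. Tubing creates no new intersections of cores.

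**Lemma 7.** *Let $\sigma$ be a simplex or empty, and let $\tau$ be a finite set of vertices with new, distinct slots. Suppose that all cores of $\sigma\cup\tau$ are disjoint, and that each core of $\tau$ has a dual sphere missing all the other cores. Then $\sigma\cup\tau$ is a simplex.*

*Proof.* Let $I\subset J$ be the slot sets of $\sigma$ and $\sigma\cup\tau$, and use field coefficients. The map $H_k(N_J)\to H_k(N_J,N_I)$ is given by intersection with the dual spheres. So a class that dies in $W$ comes from $H_k(N_I)$, and is zero by admissibility. In degree $d-k$, the group $H_{d-k}(N_J)$ is either zero or equal to $H_j(N)$. ∎

Now fix a finite family of simplices.

**The case $k\le p$.** Use Lemma 6 to choose the vertices $a'$ and $b$, with new distinct slots. Since $2k<d$, general position makes their cores disjoint from each other and from all cores in the family. If $k<p$, admissibility is vacuous. If $k=p$, tube all the new cores and apply Lemma 7. In both cases the hypothesis of Lemma 5 holds.

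**The case $k=q$.** There are three steps.

*Step 1: constructing the $a'$.* Push the cores of each vertex $a$ slightly off themselves, using the framing. In a thin collar of $\partial Y$, the result is a cylinder on $S^{q-1}\times\{y_a\}$, where the points $y_a$ are distinct.

Choose disjoint paths in the chart of $S^p$ from the $y_a$ to the centres of new distinct slots, avoiding the centres of the old slots. This is possible since $p\ge3$. Replace the cylinders by the traces of these paths. This gives vertices $a'$ such that, for each $\sigma$ in the family, all cores of $\sigma\cup\sigma'$ are disjoint.

Choose $b$ by Lemma 6, with another new slot. Perturb the cores of the $a'$ and of $b$ into general position. They meet pairwise in closed $(q-p)$-manifolds. There are no triple points, since $3q-2d=q-2p<0$. Finally, tube all these cores. By Lemma 7, each $\sigma\cup\sigma'$ is a simplex.

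It remains to move the union $\Gamma$ of the cores of $b$ off the cores of the $a'$.

*Step 2: enclosing the intersections in balls.* Let $F$ be a core of some $a'$, with dual sphere $u$, and put $z=F\cap u$. Let $Q=F\cap\Gamma$. Let $L\subset F$ consist of $z$ and the intersections of $F$ with the cores of the other primed vertices. Then $Q$ and $L$ are disjoint closed submanifolds of $\mathring F\cong\mathbb R^q$, of dimension at most $q-p$.

The hypothesis $q\le2p-2$ says that $2(q-p)<q-1$. So the map
$$Q\times L\to S^{q-1},\qquad(x,y)\mapsto\frac{y-x}{|y-x|},$$
misses some direction. Translating $Q$ in that direction moves it, within $\mathbb R^q\setminus L$, into a ball disjoint from $L$. By isotopy extension, $Q$ itself lies in the interior of a closed $q$-ball $\Delta\subset\mathring F\setminus L$.

Join $\Delta$ to $z$ by an arc and thicken. This gives a ball $\Delta^+\subset\mathring F$ that contains $\Delta$ and $z$ in its interior and meets $L$ only in $z$. Let $\Delta_z\subset\mathring\Delta^+\setminus\Delta$ be a small ball around $z$.

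*Step 3: removing the intersections.* A thin thickening of $\Delta^+\cup u$ has the form
$$U=(\Delta^+\times D^p)\cup(\Delta_z\times S^p),$$
where $D^p\subset S^p$ is a hemisphere. By transversality we can arrange that $F\cap U=\Delta^+\times0$ and $\Gamma\cap U=Q\times D^p$. The sets $U$ for different $F$ can be chosen disjoint. Each of them misses the other cores of the primed vertices and the dual spheres of $b$.

Write $\Delta^+\times(D^p\setminus0)=\Delta^+\times(0,1]\times S^{p-1}$. Choose a U-shaped embedding
$$\chi\colon\Delta\times[0,1]\to\Delta^+\times(0,1]$$
such that $\chi(x,\tau)=(x,1-\tau)$ near $\tau=0$, and $\chi(x,\tau)=(\rho(x),\tau)$ near $\tau=1$ for some diffeomorphism $\rho\colon\Delta\to\Delta_z$. Take the product of $\chi$ with $S^{p-1}$. Cap off its far end with $\rho\times\mathrm{id}$ on $\Delta\times(S^p\setminus\mathring D^p)$. The result is a codimension zero embedding
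$$\psi\colon\Delta\times D^p\to U\setminus F$$
that agrees with the inclusion near $\Delta\times S^{p-1}$.

Replace $Q\times D^p\subset\Gamma$ by $\psi(Q\times D^p)$, transporting its parametrisation and framing by $\psi$. Do this for every $F$. The new $\Gamma$ again consists of $r$ disjoint framed discs, with the same framed boundaries and the same dual spheres. It misses all cores of the $a'$.

Let $b$ be the resulting vertex. By Lemma 7, each $\sigma'\cup\{b\}$ is a simplex. This verifies the hypothesis of Lemma 5 and proves Proposition 4. ∎

### 5.7 Conclusion

Proposition 2 gives (1), so $O^{p,q}$ is stable. By Theorem B, the group completion of $O(0)\simeq\coprod_gBG_g$ is $\Omega^\infty K$. This monoid is homotopy commutative, so its group completion is $\mathbb Z\times BG^+$ [RW].

The space of oriented nullbordisms of $S^{d-1}$ is an $O^{p,q}$-algebra by gluing. For a class of manifolds as in Theorem D, the components $B\mathrm{Diff}_\partial(M\setminus\mathring D^d)$ form a subalgebra. Theorem B applies to it. ∎
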